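# Bipartite Perfect Matching Is in SPL up to Genus $2^{O(\sqrt{\log n})}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Sharma and Tewari proved that perfect matching is in SPL for bipartite graphs given with an embedding of genus $O(\log n)$. We raise the genus bound to $2^{O(\sqrt{\log n})}$. We also allow $2^{O(\sqrt{\log n})}$ apex vertices, non-orientable surfaces and polynomially bounded costs. The proof isolates a solution using weights with $O(\log n+\log^2 g)$ bits, where the earlier bounds were $O(\log n+g)$ and $O(\log^2 n)$. The weights are placed on parallel copies of the edges, so that they cancel at every degree-two vertex of a subgraph that the algorithm never computes.

## 1. Introduction

A function is in GapL if it is the number of accepting paths minus the number of rejecting paths of a nondeterministic logspace machine. A language is in SPL if its characteristic function is in GapL. A weight function *isolates* if the minimum-weight solution is unique [MVV87]. Allender, Reinhardt and Zhou [ARZ99] showed that logspace-computable, polynomially bounded isolating weights put perfect matching in SPL.

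### Previous results

The table lists isolation results for $n$-vertex bipartite graphs of genus $g$.

| Source | Bits per weight | Gives SPL for |
|---|---|---|
| Datta, Kulkarni, Roy [DKR08] | $O(\log n)$, planar only | $g=0$ |
| Datta, Kulkarni, Tewari, Vinodchandran [DKTV10] | $O(g\log n)$ | $g=O(1)$ |
| Fenner, Gurjar, Thierauf [FGT16] | $O(\log^2 n)$, any genus | — |
| Gupta, Sharma, Tewari [GST25] | $O(\log n+g)$ | $g=O(\log n)$ |
| This paper (weights on an auxiliary multigraph) | $O(\log n+\log^2 g)$ | $g=2^{O(\sqrt{\log n})}$ |

SPL bounds are also known for bipartite graphs that exclude a single-crossing minor [AGGT16, DG+21], and for embedded bipartite graphs with polynomially many non-separating cycles [CGT26]. Neither class contains all bipartite graphs on the torus.

Chatterjee, Ghosh, Gurjar, Raj and Thierauf [CGGRT26] recently put bipartite matching in NC; see also [KS26]. Their criterion is a rank computation, and to our knowledge it gives neither isolation nor membership in SPL. Hoza's proof that NL = UL [Hoz26] isolates paths and extends to proof trees [PV26]. We know of no extension to matchings. Thus $O(\log n)$ appears to be the best previous genus bound for SPL.

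### New results

An *embedding* is a rotation system, with edge signs in the non-orientable case [MT01]. Its *Euler genus* is the sum of $2-|V|+|E|-|F|$ over the components that have an edge. A polygonal schema of genus $h$, the input in [GST25], gives an orientable embedding of Euler genus at most $2h$.

An *instance* consists of a simple bipartite graph $G$ on $n$ vertices, a set $X$ of $k$ *apex* vertices, and an embedding of $G-X$ of Euler genus $g$.

**Theorem 1 (main theorem).** Fix a constant $c$. Consider instances with $g+k\le 2^{c\sqrt{\log n}}$ and edge costs $\gamma:E\to\{0,\dots,n^c\}$.

- (a) Deciding whether $G$ has a perfect matching of cost at most a given $T$ is in SPL. In particular, so is deciding whether $G$ has a perfect matching.
- (b) A minimum-cost perfect matching, if one exists, can be found in logspace with an SPL oracle.

The *cycle rank* $\mu(J)$ of a graph $J$ is its number of edges, minus its number of vertices, plus its number of components. It equals the least number of edges that meet every cycle.

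Let $G^{(r)}$ be the multigraph in which each edge $e$ of $G$ is replaced by parallel copies $(e,1),\dots,(e,r)$. An *$r$-factor* is an edge set with degree $r$ at every vertex. The core of the proof is the following theorem, which involves no topology.

**Theorem 2.** Let $G$ be a simple bipartite graph with $n$ vertices, $m\ge1$ edges and maximum degree at most 3. Let $w$ be a polynomially bounded weight function, let $d\ge2$, and put $r=3m$. From $(G,w,d)$ one can compute, in space $O(\log n+\log^2 d)$, a list of $n^{O(1)}d^{O(\log d)}$ weight functions on $G^{(r)}$ with $O(\log n+\log^2 d)$ bits per weight and the following property.

Suppose $G$ has a perfect matching, and the union of its $w$-minimum perfect matchings has cycle rank at most $d$. Then some function in the list has a unique minimum $r$-factor, and this $r$-factor splits into $r$ $w$-minimum perfect matchings.

For polylogarithmic genus the auxiliary multigraph is not needed.

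**Theorem 3.** Fix $c$. Given an orientable instance with $g+k\le(\log n)^c$, one can compute in logspace a list of polynomially bounded weight functions on $G$ itself. If $G$ has a perfect matching, one of these functions isolates a perfect matching.

### The idea

Area weights, in the style of [DKR08, TV12, GST25], together with one round of hashing, confine the optimal matchings to a subgraph $H$ of cycle rank $d=\mathrm{poly}(g+k)$. The method of [FGT16] then finishes in $O(\log d)$ rounds.

However, $H$ is unknown to the algorithm and may contain long paths of degree-two vertices. Weights accumulate along these paths, so consecutive rounds are separated by a factor $\mathrm{poly}(n)$. This costs $O(\log n\log d)$ bits.

We pass to $r$-factors. At a vertex of degree two in $H$, the two edges have multiplicities $x$ and $r-x$. Weights that treat copy $j$ and copy $r+1-j$ alike therefore cancel at that vertex. Only the $O(d)$ vertices of degree three contribute, so each round costs $O(\log d)$ bits. An argument modulo 3 shows that the cycles these weights cannot detect are vertex-disjoint, and one extra round removes them.

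## 2. Tools

Logarithms are to base 2, and $[t]=\{1,\dots,t\}$. Weights are nonnegative integers unless stated otherwise. Connectivity, bipartitions and spanning forests are computable in logspace [Rei08]. Faces of an embedding can be traced in logspace, so the hypotheses of Theorem 1 can be checked in logspace.

For a family $\mathcal F$ of edge sets, let $\mathcal F[u]$ be the subfamily that minimizes $u$. Write $\mathcal F[u_1,\dots,u_t]=\mathcal F[u_1]\cdots[u_t]$. The *variation* of $u$ on $\mathcal F$ is $\max_{S\in\mathcal F}u(S)-\min_{S\in\mathcal F}u(S)$. If every $u_i$ has variation less than an integer $Q$ on $\mathcal F$, then
$$
\mathcal F[u_1,\dots,u_t]=\mathcal F\Big[\sum_{i=1}^t Q^{t-i}u_i\Big], \tag{1}
$$
because $Q^{t-i}>(Q-1)\sum_{l>i}Q^{t-l}$. In particular, a constant number of functions with $b$-bit weights on $\mathrm{poly}(n)$ edges combine into one with $O(b+\log n)$-bit weights.

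Fix a bipartite multigraph and an integer $r\ge 1$. An *optimal family* is a nonempty family consisting of all $r$-factors that minimize some weight function. By (1), if $\mathcal F$ is an optimal family then so is $\mathcal F[u]$.

An edge is *free* in $\mathcal F$ if it lies in some but not all members. Let $J(\mathcal F)$ be the graph of free edges. Then $J(\mathcal F[u])\subseteq J(\mathcal F)$.

Two parallel edges count as a cycle. For a cycle $C$, let $\chi_C$ be a vector that alternates between $+1$ and $-1$ around $C$ and is zero elsewhere. We say that $u$ *detects* $C$ if $u\cdot\chi_C\neq0$.

The next lemma is the polytope argument of [FGT16], stated for $r$-factors.

**Lemma 4.** Let $\mathcal F$ be an optimal family.

- (a) If $J(\mathcal F)$ is a forest, then $|\mathcal F|=1$.
- (b) No cycle of $J(\mathcal F[u])$ is detected by $u$.

*Proof.* (a) The symmetric difference of two members consists of free edges and has even degree at every vertex. If it is nonempty, it contains a cycle.

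(b) Let $\mathcal F$ be the family minimizing $W$. The polytope
$$P=\Big\{x\in[0,1]^E:\ \sum_{e\ni v}x_e=r\text{ for all }v\Big\}$$
is integral, since a bipartite incidence matrix is totally unimodular. So the $W$-minimum face of $P$ is $\operatorname{conv}\mathcal F$.

Let $z$ be the average of the indicator vectors of the members of $\mathcal F[u]$, and let $C$ be a cycle of $J(\mathcal F[u])$. Then $z\pm\varepsilon\chi_C\in P$ for small $\varepsilon>0$. Since $z$ minimizes $W$ on $P$, we get $W\cdot\chi_C=0$. Both points therefore lie in $\operatorname{conv}\mathcal F$. Since $z$ minimizes $u$ there, $u\cdot\chi_C=0$. ∎

We use two standard hashing facts. The second is from [FKS84].

**Lemma 5.**

- (a) Let $p$ be the least prime above $sN$, so $p\le 2sN$. Let $\mathcal H(N,s)$ be the list of the $p$ vectors $(\alpha^i\bmod p)_{i\in[N]}$ with $0\le\alpha<p$. For any set of at most $s$ nonzero vectors in $\{0,\pm1\}^N$, some member of $\mathcal H(N,s)$ has nonzero inner product with all of them.
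- (b) Let $p$ be the least prime above $M$. For any $A\subseteq[M]$ with $|A|\le t$, one of the maps $y\mapsto 1+((\alpha y\bmod p)\bmod t^2)$ with $1\le\alpha<p$ is injective on $A$.

*Proof.* (a) Each vector $z$ gives a nonzero polynomial $\sum_i z_iY^i$ over $\mathbb F_p$ of degree at most $N$. Together these polynomials have at most $sN<p$ roots.

(b) If $y\neq y'$ collide, then $\alpha(y-y')$ is congruent modulo $p$ to a nonzero multiple of $t^2$ of absolute value less than $p$. This holds for at most $2(p-1)/t^2$ values of $\alpha$. There are fewer than $t^2/2$ pairs. ∎

The next lemma is the girth-doubling argument of [FGT16], with a general growth factor and with length measured by marked edges.

**Lemma 6.** Let $\mathcal F$ be an optimal family with $\mu(J(\mathcal F))\le d$. Let $K\ge2$ and $t$ be integers with $K^t>d$. Let $\mathcal L$ be a list of weight functions such that any set of at most $(2d+1)^{2K}$ cycles of $J(\mathcal F)$ is detected by a single member of $\mathcal L$. Then there are $u_1,\dots,u_t\in\mathcal L$ with $|\mathcal F[u_1,\dots,u_t]|=1$.

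*Proof.* Mark at most $d$ edges so that every cycle of $J(\mathcal F)$ contains a marked edge.

Suppose every cycle of a subgraph $J$ has at least $s\ge1$ marked edges. We claim that at most $(2d+1)^{2K}$ cycles of $J$ have at most $Ks$ marked edges.

Put $\ell=\lceil s/2\rceil$. Traverse such a cycle, and record its marked edges number $1,\ 1+\ell,\ 1+2\ell,\dots$ together with their directions. At most $2K$ edges are recorded. The path between two cyclically consecutive recorded edges has at most $\ell-1$ marked edges. It is the only such path in $J$ between its endpoints, because two of them would contain a cycle with at most $2\ell-2<s$ marked edges. So the record determines the cycle, and the claim follows.

Now suppose every cycle of $J(\mathcal F[u_1,\dots,u_i])$ has at least $K^i$ marked edges. This holds for $i=0$. By the claim, some $u_{i+1}\in\mathcal L$ detects all cycles of this graph that have at most $K^{i+1}$ marked edges. Lemma 4(b) then gives the statement for $i+1$. Since $K^t>d$, no cycle remains after $t$ steps, and Lemma 4(a) applies. ∎

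## 3. From an embedding to small cycle rank

Let $\mathcal M$ be the family of perfect matchings of $G$, and put $\kappa=g+k+2$.

**Proposition 7.** Given an orientable instance and polynomially bounded costs $\gamma$, one can compute in logspace a list of polynomially bounded weight functions $w$, each satisfying $\mathcal M[w]\subseteq\mathcal M[\gamma]$. If $\mathcal M\ne\emptyset$, then for some $w$ in the list the union of the matchings in $\mathcal M[w]$ has cycle rank at most $\kappa^2$.

*Proof.* Let $(L,R)$ be the bipartition and $m$ the number of edges. For a subgraph $J$, let $Z(J)$ be the space of rational vectors $z$ supported on $J$ with $\sum_{e\ni v}z_e=0$ for all $v$. This is the usual cycle space when edges are directed from $L$ to $R$. It has dimension $\mu(J)$ and is spanned by the vectors $\chi_C$ for cycles $C$ of $J$.

*The embedded part.* We use the dual-tree form of area weights (compare [AGGT16]). Let $D$ be a component of $G-X$ that has an edge, and let $g_D$ be its Euler genus. For a face $f$ of $D$, let $\partial f\in Z(D)$ record the signed traversals of the edges by the boundary walk of $f$.

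Each edge $e$ is traversed from $L$ to $R$ by one face $f^+(e)$, and from $R$ to $L$ by one face $f^-(e)$, possibly the same one. Hence
$$
\Big(\sum_f a_f\,\partial f\Big)(e)=a_{f^+(e)}-a_{f^-(e)}. \tag{2}
$$

Take a spanning tree of the dual graph, rooted at a face $f_0$. For $f\ne f_0$, let $e_f$ be the edge that joins $f$ to its parent, and let $s_f$ be the number of faces in the subtree of $f$. Define the signed weight $\omega(e_f)=s_f\cdot\partial f(e_f)$. Do this in every component, and set $\omega=0$ on all other edges of $G$. For $f\neq f_0$,
$$
\omega\cdot\partial f=s_f-\sum_{f'\text{ a child of }f}s_{f'}=1 .
$$

We claim that if $\omega$ detects no cycle of a subgraph $J\subseteq D$, then $\mu(J)\le g_D$.

By (2) and the connectivity of the dual, the vectors $\partial f$ with $f\ne f_0$ are linearly independent. Their span has codimension $(|E|-|V|+1)-(|F|-1)=g_D$ in $Z(D)$. So if $\mu(J)>g_D$, then $Z(J)$ contains a nonzero vector $\sum_f a_f\partial f$ with $a_{f_0}=0$.

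Choose a nonzero value $\beta$ among the $a_f$, and let $U=\{f:a_f=\beta\}$. By (2), the vector $\sum_{f\in U}\partial f$ is also supported on $J$, so it lies in $Z(J)$. Its inner product with $\omega$ is $|U|>0$. But $\omega$ vanishes on $Z(J)$. This contradiction proves the claim.

Put $u_1=\omega+2m$. This function is nonnegative and detects the same cycles as $\omega$. By Lemma 4(b) and the claim, $J_1=J(\mathcal M[\gamma,u_1])$ satisfies $\mu(J_1-X)\le g$.

*The apex vertices.* It follows that there is a set $Y\supseteq X$ of at most $g+k$ vertices such that $J_1-Y$ is a forest. A cycle of $J_1$ is determined by its edges incident with $Y$: if two cycles agree on these, their symmetric difference has even degrees and lies in a forest. Hence at most $m^4$ cycles of $J_1$ have at most two vertices in $Y$.

Some $u_2\in\mathcal H(m,m^4)$ detects all these cycles. Every cycle of $J_2=J(\mathcal M[\gamma,u_1,u_2])$ then has at least three vertices in $Y$.

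For each tree $A$ of the forest $J_2-Y$, let $t_A$ be the number of edges of $J_2$ from $A$ to $Y$. These edges end at distinct vertices of $Y$. Moreover, each pair of vertices of $Y$ is linked at most once, either by an edge or by a tree adjacent to both. Deleting the edges inside $Y$, and all but one of the edges from each tree to $Y$, leaves a forest. Therefore
$$
\mu(J_2)\le |E(J_2[Y])|+\sum_A\binom{t_A}{2}\le\binom{|Y|}{2}\le\kappa^2 .
$$

An edge that lies in every matching of a family is a component of their union. So the union of the matchings in $\mathcal M[\gamma,u_1,u_2]$ also has cycle rank $\mu(J_2)$.

The algorithm outputs, for each $u_2\in\mathcal H(m,m^4)$, the combination of $\gamma,u_1,u_2$ given by (1). ∎

## 4. Proof of Theorem 2

Assume that $G$ has a perfect matching. Let $H$ be the union of its $w$-minimum perfect matchings, and assume $\mu(H)\le d$. The graph $H$ is used only in the analysis.

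Let $V_3$ be the set of vertices of degree 3 in $H$. A vertex of degree 1 in $H$ lies in a component consisting of one edge. Every other component has all degrees 2 or 3. If such a component has $b$ vertices of degree 3, its cycle rank is $b/2+1$. Thus
$$
|V_3|\le 2d. \tag{3}
$$

Let $\mathcal R$ be the family of $r$-factors of $G^{(r)}$, where $r=3m$. For $S\in\mathcal R$, let $x_e(S)$ be the number of copies of $e$ in $S$. By König's theorem, every $r$-factor splits into $r$ perfect matchings. Conversely, any $r$ perfect matchings give an $r$-factor, with any choice of the required number of copies of each edge.

### 4.1 Three fixed weight functions

Define
$$
W_1(e,j)=w(e),\qquad W_2(e,j)=\begin{cases}0&j=1,\\1&j\ge2,\end{cases}\qquad W_3(e,j)=j .
$$
Put $\mathcal F=\mathcal R[W_1,W_2,W_3]$.

**Lemma 8.**

- (a) Every $S\in\mathcal F$ splits into $r$ $w$-minimum perfect matchings. Moreover, $x_e(S)\ge1$ for $e\in H$, and $x_e(S)=0$ for $e\notin H$.
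- (b) Each edge $e$ has at most one copy that is free in $\mathcal F$. If $(e,j_e)$ is free, then $x_e$ takes exactly the values $j_e-1$ and $j_e$ on $\mathcal F$, and $(e,j_e)\in S$ exactly when $x_e(S)=j_e$.

*Proof.* (a) The family $\mathcal R[W_1]$ consists of the $r$-factors that split into $w$-minimum perfect matchings. These use only copies of edges of $H$.

All $r$-factors have the same size, so minimizing $W_2$ maximizes the number of first copies used. For each $e\in H$, choose a $w$-minimum perfect matching that contains $e$. Since $r\ge m$, we can repeat matchings until there are $r$ of them. Using the lowest-numbered copies gives a member of $\mathcal R[W_1]$ that contains $(e,1)$ for every $e\in H$. Hence every member of $\mathcal R[W_1,W_2]$ contains all these first copies.

(b) Suppose $S\in\mathcal F$ contains $(e,j)$ but not $(e,i)$, where $i<j$. Then $e\in H$, so $i\ne1$. Exchanging the two copies preserves $W_1$ and $W_2$ and decreases $W_3$, which is impossible. So $S$ contains exactly the copies $1,\dots,x_e(S)$ of $e$.

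The free copies of $e$ are therefore those with $\min_{\mathcal F}x_e<j\le\max_{\mathcal F}x_e$. Two free copies would form a cycle detected by $W_3$, contrary to Lemma 4(b). ∎

By Lemma 8, we may identify $J=J(\mathcal F)$ with a subgraph of $H$. Each edge $e\in J$ carries the index $j_e$ of its free copy.

### 4.2 Weights that cancel outside $V_3$

Put $\langle j\rangle=\min(j,\,r+1-j)$. For a function $\varphi:V\times[r]\to\{0,\dots,p\}$, define a weight function on $G^{(r)}$ by
$$
\widehat\varphi(uv,j)=\varphi(u,\langle j\rangle)+\varphi(v,\langle j\rangle).
$$

Call the elements of $V\times[r]$ *tags*. The *live tags* are
$$
\mathcal T=\{(v,\langle j_e\rangle):\ v\in V_3,\ e\in J,\ v\in e\}.
$$
By (3), $|\mathcal T|\le6d$. For a cycle $C$ of $J$, define a vector $z_C$ indexed by $\mathcal T$:
$$
z_C(v,i)=\sum_{e\in C:\ v\in e,\ \langle j_e\rangle=i}\chi_C(e).
$$
The two edges of $C$ at a vertex have opposite signs, so the entries of $z_C$ lie in $\{0,\pm1\}$.

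**Lemma 9.** The variation of $\widehat\varphi$ on $\mathcal F$ is at most $6dp$. For every cycle $C$ of $J$,
$$
\widehat\varphi\cdot\chi_C=\sum_{\tau\in\mathcal T}z_C(\tau)\,\varphi(\tau).
$$

*Proof.* Let $v\notin V_3$ be incident with an edge $e\in J$. Since $x_e$ is not constant on $\mathcal F$, the vertex $v$ has exactly two edges $e,f$ in $H$, and $x_e+x_f=r$ on $\mathcal F$. By Lemma 8(b), $f\in J$ and $j_f=r+1-j_e$. Hence $\langle j_e\rangle=\langle j_f\rangle$, and every $S\in\mathcal F$ contains exactly one of $(e,j_e)$ and $(f,j_f)$.

Copies that are not free contribute a constant to $\widehat\varphi(S)$. So for $S\in\mathcal F$,
$$
\widehat\varphi(S)=\text{constant}+\sum_{v}\ \sum_{e\in J:\ v\in e,\ (e,j_e)\in S}\varphi(v,\langle j_e\rangle).
$$
By the first paragraph, the inner sum does not depend on $S$ when $v\notin V_3$. When $v\in V_3$, it lies between $0$ and $3p$. The variation bound follows from (3).

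Now group the terms of $\widehat\varphi\cdot\chi_C$ by vertex in the same way. At a vertex of $C$ outside $V_3$, the two terms have the same tag and opposite signs, so they cancel. The remaining terms give the stated sum. ∎

Call a cycle $C$ of $J$ *invisible* if $z_C=0$. No function $\widehat\varphi$ detects such a cycle. The next lemma shows that there are few of them.

**Lemma 10.** Distinct invisible cycles are vertex-disjoint. In particular, there are at most $n$ of them.

*Proof.* Suppose two distinct invisible cycles meet. Their union is connected and is not a cycle, so it has a vertex $v$ of degree 3. Let $e,f,h\in J$ be the edges at $v$. The two cycles use different pairs of these edges, and $v\in V_3$. Invisibility therefore gives
$$\langle j_e\rangle=\langle j_f\rangle=\langle j_h\rangle.$$

Suppose two of the indices differ, say $j_e\ne j_f$. Then $j_e+j_f=r+1$. Take $S\in\mathcal F$ with $x_e(S)=j_e$. By Lemma 8,
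$$
r=x_e(S)+x_f(S)+x_h(S)\ge j_e+(j_f-1)+1=r+1,
$$
a contradiction.

So $j_e=j_f=j_h=j$ for some $j$, and all three multiplicities lie in $\{j-1,j\}$. A member of $\mathcal F$ with $x_e=j$ shows that $r\ge3j-2$. A member with $x_e=j-1$ shows that $r\le3j-1$. This is impossible, because $3$ divides $r$. ∎

### 4.3 Completing the isolation

**Removing the invisible cycles.** By Lemmas 5(a) and 10, there is $h_0\in\mathcal H(m,n)$ such that $W_4(e,j)=h_0(e)$ detects every invisible cycle. Put $\mathcal F'=\mathcal F[W_4]$. By Lemma 4(b), every cycle $C$ of $J(\mathcal F')$ has $z_C\ne0$. Also $\mu(J(\mathcal F'))\le\mu(H)\le d$.

**Giving the live tags short names.** Put $N=(6d)^2$. Lemma 5(b) gives a list of $O(nr)$ maps $\pi:V\times[r]\to[N]$, one of which is injective on $\mathcal T$. Fix that map.

For a cycle $C$ of $J(\mathcal F')$, let $z'_C\in\{0,\pm1\}^N$ have entry $z_C(\tau)$ at position $\pi(\tau)$ for each $\tau\in\mathcal T$, and zeros elsewhere. Then $z'_C\ne0$. For any $h:[N]\to\mathbb N$, Lemma 9 gives
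$$
\widehat{h\circ\pi}\cdot\chi_C=h\cdot z'_C .
$$

**The remaining rounds.** By this identity and Lemma 5(a), the list
$$
\mathcal L=\big\{\widehat{h\circ\pi}:\ h\in\mathcal H\big(N,(2d+1)^4\big)\big\}
$$
satisfies the hypothesis of Lemma 6 for $\mathcal F'$ with $K=2$. The prime $p$ that defines this list is $O(d^6)$. So for $t=\lfloor\log d\rfloor+1$ there are $u_1,\dots,u_t\in\mathcal L$ with $|\mathcal F'[u_1,\dots,u_t]|=1$.

By Lemma 9, each $u_i$ has variation less than $Q=6dp+1=O(d^7)$ on $\mathcal F'$. This bound does not depend on $n$. By (1), the function
$$
W_5=\sum_{i=1}^tQ^{t-i}u_i
$$
has a unique minimizer in $\mathcal F'$. Its values have $O(\log^2d)$ bits.

Finally, use (1) to combine $W_1,\dots,W_5$ into one function $W$ with $O(\log n+\log^2d)$ bits per weight. Then $\mathcal R[W]=\mathcal F'[W_5]$ has exactly one member. By Lemma 8(a), that member splits into $w$-minimum perfect matchings.

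**The algorithm.** Output $W$ for every choice of $h_0$, of $\pi$, and of $t$ members of $\mathcal H(N,(2d+1)^4)$. There are $n^{O(1)}p^t=n^{O(1)}d^{O(\log d)}$ choices. Neither the set of choices nor the formula for $W$ refers to $H$. A choice can be stored, and any value $W(e,j)$ computed, in space $O(\log n+\log^2d)$. This proves Theorem 2. ∎

## 5. Proofs of Theorems 1 and 3

We use two published facts about GapL, as in [ARZ99].

- Given a square matrix over $\mathbb Z[q]$ with entries written as coefficient lists, and an index $i$, the coefficient of $q^i$ in its determinant is a GapL function. This follows from the division-free branching program of [MV97].
- GapL is closed under logspace preprocessing, subtraction, and products of polynomially many values [AO96].

The next lemma is the standard Cauchy–Binet encoding of linear matroid intersection, with Vandermonde blocks.

**Lemma 11.** Let $B$ be a bipartite multigraph with sides $L,R$ of equal size. Let an integer $r\ge1$, a weight function $W$ and a threshold $\Theta$ be given in unary. One can compute in logspace a matrix $A(q)$ over $\mathbb Z[q]$ and a polynomially bounded integer $I$ with the following properties.

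- (a) If no $r$-factor has weight less than $\Theta$, then the coefficient of $q^i$ in $\det A$ is zero for every $i<I$.
- (b) If the minimum $r$-factor is unique and has weight less than $\Theta$, then one of these coefficients is $\pm1$.

*Proof.* Number the edges $1,\dots,b$. Put $\Delta=|V(B)|r^2b+1$ and $I=\Delta\Theta$.

Let $U^L$ have rows $(v,i)$ for $v\in L$ and $0\le i<r$, and columns $a\in[b]$. Its entry is $q^{ia}$ if edge $a$ is incident with $v$, and $0$ otherwise. Define $U^R$ in the same way, and set
$$
A=U^L\operatorname{diag}\big(q^{\Delta W(a)}\big)\,(U^R)^{\mathsf T}.
$$
By the Cauchy–Binet formula,
$$
\det A=\sum_{|S|=r|L|}q^{\Delta W(S)}\det U^L_S\,\det U^R_S .
$$

If $S$ is not an $r$-factor, some vertex meets fewer than $r$ of its edges. The $r$ rows of that vertex are then dependent, and the term vanishes. If $S$ is an $r$-factor, the Vandermonde formula gives
$$
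\det U^L_S\det U^R_S=\pm\prod_v\ \prod_{\substack{a<a'\text{ in }S\\ a,a'\text{ incident with }v}}(q^{a'}-q^{a}).
$$
This polynomial has degree less than $\Delta$, and its lowest nonzero coefficient is $\pm1$. So $S$ contributes only to exponents in $[\Delta W(S),\,\Delta(W(S)+1))$. Both statements follow. ∎

### Proof of Theorem 1(a)

We may assume that $G$ has an edge, that its two sides have equal size, and that $0\le T\le n^{c+1}$. The other cases are trivial or reduce at once to these.

*Reduction to an orientable embedding.* As in [DKTV10], pass to the orientation double cover. Give the edges that meet $X$ the sign $+1$. The graph $\widetilde G$ has vertex set $V\times\{\pm1\}$, and an edge $uv$ of sign $\sigma$ lifts to the two edges $(u,s)(v,\sigma s)$ with $s=\pm1$.

Outside the lift of $X$, use the given rotation at $(v,+1)$ and its reverse at $(v,-1)$. This embedding is orientable. It doubles the numbers of vertices, edges and faces, and at most doubles the number of components. So its Euler genus is at most $2g$.

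A perfect matching of $G$ lifts to one of $\widetilde G$ with twice the cost. A perfect matching of $\widetilde G$ projects to a 2-regular bipartite multigraph, which splits into two perfect matchings of $G$. So we may replace $(G,T)$ by $(\widetilde G,2T)$ and assume that the embedding is orientable.

*Reduction to degree three.* Replace each vertex $v$ of degree $t\ge4$ by a path $v_1s_1v_2\cdots s_{t-1}v_t$, and attach the $i$-th edge of $v$ to $v_i$. Call the resulting bipartite graph $G'$. Extend all costs and weights by zero on the new edges.

In a perfect matching of $G'$, exactly one $v_i$ is matched outside its path, and the choice of $i$ forces the matching on the path. So the perfect matchings of $G$ and $G'$ are in weight-preserving bijection.

The union of the $w$-minimum matchings of $G'$ lies in a graph that contracts, along these paths, to the corresponding union in $G$. Its cycle rank is therefore no larger. We need no embedding of $G'$.

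*The GapL function.* Put $d=\kappa^2$, so that $\log^2d=O(\log n)$. Apply Proposition 7 to $G$. For every $w$ in its list, apply Theorem 2 to $(G',w,d)$. This produces, in logspace, polynomially many polynomially bounded functions $W$ on $B=G'^{(r)}$.

Choose a polynomially bounded $\Lambda$ that exceeds the total weight of $B$ under every such $W$. Put
$$
W'(e,j)=\Lambda\gamma(e)+W(e,j),\qquad \Theta=\Lambda(rT+1).
$$
An $r$-factor $S$ has $W'(S)<\Theta$ exactly when $\gamma(S)\le rT$. By König's theorem, such an $S$ exists exactly when $G$ has a perfect matching of cost at most $T$.

Apply Lemma 11 to each $W'$, and let $c_{W,i}$ for $i<I$ be the resulting coefficients. Define
$$
\Phi=1-\prod_{W}\prod_{i<I}\big(1-c_{W,i}^2\big).
$$
This is a GapL function. If the answer is no, every $c_{W,i}$ is zero by Lemma 11(a), so $\Phi=0$.

Suppose the answer is yes. By Proposition 7 and Theorem 2, some $W$ has a unique minimum $r$-factor $S$, and $S$ splits into minimum-cost perfect matchings. So $S$ also minimizes $\gamma$ among $r$-factors. It is therefore the unique minimizer of $W'$, and $W'(S)<\Theta$. By Lemma 11(b), some $c_{W,i}$ is $\pm1$, so $\Phi=1$.

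Thus $\Phi$ is the characteristic function of the problem. ∎

### Proof of Theorem 1(b)

First assume that the embedding is orientable. Use part (a), with a larger constant $c$, as the oracle. It lets us compute the minimum weight of a perfect matching for any polynomially bounded $w$.

It also lets us compute the union $H_w$ of the minimum matchings. After adding 1 to all weights, an edge lies in $H_w$ exactly when lowering its weight by 1 lowers the optimum.

Search the list of Proposition 7 for a $w$ with $\mu(H_w)\le d=\kappa^2$. Number the edges of $H_w$ outside a spanning forest. There are at most $d$ of them, and they meet every cycle of $H_w$.

Regard each member of $\mathcal H(d,(2d+1)^4)$ as a weight function supported on these edges. This list satisfies the hypothesis of Lemma 6 for $\mathcal M[w]$ with $K=2$, and each member has variation $d^{O(1)}$. By (1), some combination $u$ of $\lfloor\log d\rfloor+1$ members has $O(\log^2d)=O(\log n)$ bits per weight and satisfies $|\mathcal M[w,u]|=1$.

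There are polynomially many such combinations. Try each one until the union of the minimum matchings is a single matching, and output that matching.

In the non-orientable case, do this in $\widetilde G$. The projection of the result consists of disjoint even cycles and doubled edges, so it splits in logspace into two perfect matchings of $G$. Their costs sum to twice the optimum, so both are optimal. ∎

### Proof of Theorem 3

Apply Proposition 7 with $\gamma=0$, and put $d=\kappa^2=(\log n)^{O(1)}$. Let $K=\lceil\sqrt{\log n}\rceil+1$. Then $s=(2d+1)^{2K}$ is polynomially bounded, and $K^t>d$ for a constant $t$ that depends only on $c$.

For the successful $w$ of Proposition 7, Lemma 6 gives $u_1,\dots,u_t\in\mathcal H(m,s)$ with $|\mathcal M[w,u_1,\dots,u_t]|=1$. Output the combination (1) for every tuple $(w,u_1,\dots,u_t)$. Since $t$ is constant, there are polynomially many tuples, and the weights are polynomially bounded. ∎

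## 6. Limits of the result

Like [GST25], we assume that the graph is bipartite and that the embedding is given.

Any rotation system of a graph with $m$ edges has Euler genus at most $m$. Suppose Theorem 1 held for genus $2^{\omega(\sqrt{\log n})}$. Padding with disjoint edges would then give, for *every* bipartite graph, a nondeterministic machine using space $o(\log^2 m)$ whose gap is 1 if there is a perfect matching and 0 otherwise. To our knowledge, the best such space bound is $O(\log^2m)$, which follows from [FGT16]. So improving the exponent $\sqrt{\log n}$ by more than a constant factor requires progress on unrestricted bipartite graphs.
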